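\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\F}{\mathbb F}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ki}{{K_\infty}}
\newcommand{\Lt}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ind}{ind}
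\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A short proof of the non commutative main conjecture]{A short proof of the non commutative Iwasawa main conjecture for abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trihan and Vauclair proved a main conjecture for semistable abelian varieties along unramified $p$-adic Lie extensions of a function field of characteristic $p$, assuming $\mu=0$. We deduce it from the long exact sequences which compare flat and crystalline cohomology at each finite layer. The proof uses no normic systems, determinant functors, arithmetic duality or rigid cohomology, and the trace formula it needs is proved directly. An example shows that if the Galois group is not pro-$p$, it is not enough to assume $\mu=0$ over the base field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

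\subsection{Statement of the main theorem}

Let $C$ be a proper smooth geometrically connected curve over a field $k$ with $q=p^e$ elements, and let $K$ be its function field. Let $A/K$ be a semistable abelian variety with N\'eron model $\cA/C$. If $L(A/K,1)\neq0$, the Birch and Swinnerton-Dyer formula \cite{KT} gives the $p$-adic valuation of this number as a sum of two Euler characteristics. One comes from the flat cohomology of the Tate module, the other from the coherent cohomology of $\Lie(\cA)$. The main conjecture is the same identity with an Iwasawa algebra in place of $\Zp$ and a boundary map of $K$-theory in place of the valuation.

Fix a finite set $Z$ of closed points of $C$ containing those of bad reduction, and put $U=C-Z$. Let $\Ki/K$ be an everywhere unramified Galois extension containing the constant $\Zp$-extension $K_{ar}=Kk_\infty$. Assume that its group $G$ is a $p$-adic Lie group with no element of order $p$. Put $H=\Gal(\Ki/K_{ar})$, $\G=G/H$ and $\La=\La(G)=\Zp[[G]]$. Choose a decreasing basis $(H_n)$ of open normal pro-$p$ subgroups of $G$, and let $C_n/C$ be the covering with group $G_n=G/H_n$. The two complexes of interest are
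\[
N_\Ki=R\varprojlim_n R\G^Z(C_n,T_p\cA),\qquad
L_\Ki=R\varprojlim_n R\G(C_n,\Lie(\cA)(-Z)).
\]
Here $R\G^Z(C_n,-)$ is the fibre of the restriction from the flat cohomology of $C_n$ to that of the preimage of $Z$, and the transition maps are traces. Taking $R\Hom(-,\Zp)$ at each layer before passing to the limit gives two more complexes, $N^*_\Ki$ and $L^*_\Ki$.

Let $S^*\subset\La$ be the canonical Ore set of \cite{CFKSV}, let $\mathfrak M_H(G)$ be the category of finitely generated $S^*$-torsion modules, and let $\partial:K_1(\La_{S^*})\to K_0(\mathfrak M_H(G))$ be the boundary map. Let $\rho:G\to GL_d(O)$ be an Artin representation, where $O$ is the ring of integers of any finite extension of $\Qp$. Elements of $K_1(\La_{S^*})$ can be evaluated at $\rho$ (see \S\ref{seval}). The twisted Hasse--Weil function is $L(U,A,\rho,s)=E_\rho(q^{-s})$, where
\[
E_\rho(T)=\prod_{v\in U}\prod_{\alpha}\det\bigl(1-\alpha\,T^{\deg v}\rho(\Fr_v^{-1})\bigr)^{-1}.
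\]
In this product $\Fr_v$ is an arithmetic Frobenius element, and $\alpha$ runs through the $2\dim A$ Frobenius eigenvalues of $\cA_v$. We write $\rho^\vee$ for the contragredient of $\rho$, and consider the following hypothesis.

\medskip\noindent
$(\mu=0)$ \emph{There are a finite extension $K'/K$ in $\Ki$, with $\Gal(\Ki/K')$ pro-$p$, and an abelian variety $A'/K'$ isogenous to $A_{K'}$, such that the Pontryagin dual of $\Sel_{p^\infty}(A'/K'k_\infty)$ is finitely generated over $\Zp$.}
\medskip

This dual is always a torsion Iwasawa module \cite{OT}, so the condition says that its $\mu$-invariant vanishes.

\begin{thm}\label{main}
$(i)$ Under $(\mu=0)$, the cohomology modules of $N_\Ki$, $L_\Ki$, $N^*_\Ki$ and $L^*_\Ki$ belong to $\mathfrak M_H(G)$.

Whenever the conclusion of $(i)$ holds, there are canonical elements $\cL,\cL^*$ of $K_1(\La_{S^*})$ with the following properties.

$(ii)$ $\partial\cL=[N_\Ki]+[L_\Ki]$ and $\partial\cL^*=-[N^*_\Ki]-[L^*_\Ki]$.

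$(iii)$ $\rho(\cL)=L(U,A,\rho^\vee,1)$ and $\rho(\cL^*)=L(U,A,\rho,1)$ for every Artin representation $\rho$ of $G$.
\end{thm}

This is the main theorem of Trihan and Vauclair \cite[Thm.~1.1 and \S5.2]{TV2}, with the same elements $\cL$ and $\cL^*$. The case $\Ki=K_{ar}$ is due to Lai, Longhi, Tan and Trihan \cite{LLTT}. Our statement differs from that of \cite{TV2} in two respects. First, $O/\Zp$ need not be totally ramified. Second, \cite{TV2} imposes $\mu=0$ over $K$ itself. When $G$ is pro-$p$, this is the case $K'=K$ of our hypothesis. For other $G$, the proof in \cite{TV2} applies Nakayama's lemma as if $\La(H)$ were local, and $(i)$ can in fact fail under that assumption (Prop.~\ref{example}). Parts $(ii)$ and $(iii)$ are proved here in every case in which $(i)$ is true.

Besides standard foundations we use one external result, the comparison of flat and crystalline cohomology of \cite{KT} and \cite{TV1}, on which \cite{LLTT} and \cite{TV2} also rest. The proof in \cite{TV2} needs it as a statement about complexes of sheaves, in order to take derived inverse limits of triangles. We need only the long exact sequences of cohomology groups at finite layers (Thm.~\ref{comp}), as in the commutative case. The other main input of \cite{TV2} is the trace formula of \cite{EL}, together with comparison and descent theorems for rigid cohomology. We replace all of this by a computation with finite matrices.

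\subsection{Outline of the paper}

Section 2. We take the direct limit of an injective resolution along the tower and dualize it. This standard device gives a complex of projective $\La$-modules for which codescent and duality are immediate. It takes the place of the normic systems of \cite{TV2}.

Section 3. Since $\La$ is regular, the $K$-theory can be done one cohomology module at a time. We compute the evaluation map by means of a characteristic polynomial in an auxiliary variable $t$. Such a variable is also used in Witte's work on \'etale sheaves \cite{Wi}.

Section 4. We relate $N_\Ki$ to the Selmer group, using a bound on cohomological dimension where \cite{TV2} uses a duality theorem. We then state the comparison theorem and prove an equivariant trace formula modulo $p^r$. The commutator argument in that proof goes back to Monsky \cite{Mo}. Its use on finite quotients is modelled on Anderson \cite{An} and Taelman \cite{Ta}.

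Section 5. Part $(i)$ follows from Nakayama's lemma, as in \cite{CFKSV} and \cite{TV2}. Part $(ii)$ follows by counting kernels and cokernels, as in \cite{LLTT}. For $(iii)$ we identify a power series in $t$ by twisting with characters of $\G$, and only afterwards set $t=1/p$. In this order no indeterminate product $0\cdot\infty$ can occur. We end with the counterexample.

\section{Iwasawa complexes}

Recall that $\La(G')$ is noetherian for every closed subgroup $G'\subset G$, and that $\La$ has finite global dimension (see \cite{CFKSV}). All duals are made into left modules by the involution $\#:g\mapsto g^{-1}$. We write $M\{p\}$ for the $p$-primary torsion of a group $M$. A $p$-primary group is \emph{cofinite} if its Pontryagin dual is finitely generated over $\Zp$.

\subsection{From sheaves to $\La$-modules}

Let $X$ be a bounded below complex of abelian sheaves on $C_{et}$, and write $\bar X=X\Lt\Qp/\Zp$. Choose a bounded below injective resolution $\mathcal J$ of $X$ and set
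\[
J=\varinjlim_n\G(C_n,\mathcal J)\{p\}[1],\qquad X^*_\Ki=\Hom(J,\Qp/\Zp).
\]
These complexes are functorial in $X$ up to homotopy. The functor $\varinjlim\G(C_n,-)$, from sheaves to discrete $G$-modules, has an exact left adjoint and so preserves injectives. Hence the terms of $J$ are injective among discrete $p$-primary $G$-modules, and the terms of $X^*_\Ki$ are projective compact $\La$-modules.

The groups of sections of an injective sheaf are divisible. Therefore, if $G'\subset G$ is a closed subgroup and $Y/C$ is the corresponding (possibly infinite) covering,
\[
J^{G'}\simeq R\G(Y,X)\Lt\Qp/\Zp=R\G(Y,\bar X).
\]
In particular $H^i(X^*_\Ki)$ is the Pontryagin dual of $\varinjlim H^{-i}(C_n,\bar X)$.

\subsection{Finiteness, codescent and duality}

\begin{lem}\label{nak}
Let $G'$ and $Y$ be as above, with $G'$ pro-$p$. If every $H^i(Y,\bar X)$ is cofinite, then every $H^i(X^*_\Ki)$ is finitely generated over $\La(G')$.
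\end{lem}

\begin{proof}
The terms of $J$ are $G'$-acyclic, so there is a spectral sequence
\[
E_2^{ij}=H^i(G',H^j(J))\Rightarrow H^{i+j}(Y,\bar X).
\]
Suppose that the dual of $H^{j'}(J)$ is finitely generated over $\La(G')$ for all $j'<j$; this holds for $j\ll0$. As $\La(G')$ is noetherian, the groups $E_2^{ij'}$ with $j'<j$ are cofinite. So is the abutment, and hence so is $E_2^{0j}=H^j(J)^{G'}$. By the topological Nakayama lemma, the dual of $H^j(J)$ is finitely generated. We conclude by induction on $j$.
\end{proof}

Call $X$ \emph{finite} if the groups $H^i(C_n,\bar X)$ are cofinite, and vanish for $i$ above a bound independent of $n$. Let $X_n$ be the derived $p$-completion of $R\G(C_n,X)$, and let $X_\Ki=R\varprojlim X_n$, the limit being taken along traces.

\begin{prop}\label{perf}
If $X$ is finite, then $X^*_\Ki$ is homotopy equivalent to a bounded complex of finitely generated projective $\La$-modules. Moreover
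\begin{gather*}
\Zp[G_n]\otimes_\La X^*_\Ki\simeq R\Hom(X_n,\Zp),\\
X^*_\Ki\simeq R\varprojlim R\Hom(X_n,\Zp),\qquad X_\Ki\simeq R\Hom_\La(X^*_\Ki,\La).
\end{gather*}
\end{prop}

\begin{proof}
The cohomology of $X^*_\Ki$ is bounded, and it is finitely generated by Lem.~\ref{nak} with $G'=H_n$. So $X^*_\Ki$ receives a quasi-isomorphism from a bounded complex of finitely generated projective modules. This map is automatically continuous. It is a homotopy equivalence, because both sides are bounded above complexes of projective compact modules.

The complex $\Zp[G_n]\otimes_\La X^*_\Ki$ is the Pontryagin dual of $J^{H_n}\simeq X_n\Lt\Qp/\Zp$, which gives the first formula. Also
\[
X_n\simeq\Hom(\Qp/\Zp,J^{H_n})=\Hom_{\La,cont}(X^*_\Ki,\Zp[G_n]),
\]
and the traces are induced by the projections $\Zp[G_{n+1}]\to\Zp[G_n]$. In both systems the transition maps are termwise surjective, in the second one by projectivity. Thus $R\varprojlim$ is the termwise limit, and the other two formulas follow.
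\end{proof}

\section{$K$-theory for $\La(G)$}

\subsection{The boundary map}

Put $R=\La_{S^*}$ and $M_R=R\otimes_\La M$. By \cite[\S\S2--3]{CFKSV}, $S^*$ is a two-sided Ore set which contains $p$ and is stable under $\#$. A finitely generated $\La$-module $M$ is $S^*$-torsion if and only if $M/M\{p\}$ is finitely generated over $\La(H)$. The class of a complex in $K_0(\mathfrak M_H(G))$ is the alternating sum of the classes of its cohomology modules.

The ring $R$ is noetherian and regular. Hence $K_1(R)$ is generated by symbols $[M,f]$, where $f$ is an automorphism of an arbitrary finitely generated $R$-module $M$, subject to multiplicativity in $f$ and in short exact sequences \cite[IX, 2.1]{Ba}.

If $f$ is a map of finitely generated $\La$-modules which becomes bijective over $R$, put
\[
\ind(f)=[\coker f]-[\ker f]\in K_0(\mathfrak M_H(G)).
\]
The snake lemma gives $\ind(ff')=\ind(f)+\ind(f')$. For an endomorphism $f$ of $M$, the boundary map of the localization sequence is given by $\partial[M_R,f]=\ind(f)$ \cite[VIII, \S5]{Ba}.

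\subsection{Evaluation at Artin representations}\label{seval}

Let $\gamma\in\G$ be the arithmetic Frobenius of $k$, and let $Q$ be the fraction field of $O[[\G]]$. Write $\bar g$ for the image of $g\in G$ in $\G$. The map $g\mapsto\rho(g)\bar g$ extends to ring homomorphisms $\La\to M_d(O[[\G]])$ and $R\to M_d(Q)$ \cite[Lem.~3.3]{CFKSV}. The second one induces
\[
\Phi_\rho:K_1(R)\to K_1(M_d(Q))=Q^\times.
\]
By definition, $\rho(x)$ is the value of $\Phi_\rho(x)$ at $\gamma=1$, or $\infty$ if there is a pole. We let $V_\G=O[[\G]]^d$ and $V_Q=Q^d$ be the spaces of row vectors, on which $\La$ and $R$ respectively act on the right.

\begin{lem}\label{eval}
Let $F$ be an endomorphism of a bounded complex $M$ of finitely generated projective $\La$-modules. Assume that $1-F/p$ is bijective on each $H^i(M)_R$, and put
\begin{align*}
x&=\prod_i[H^i(M)_R,1-F/p]^{(-1)^{i+1}},\\
z(t)&=\prod_i{\det}_{O[[\G]]}(1-tF\mid V_\G\otimes_\La M^i)^{(-1)^{i+1}}.
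\end{align*}
Then $\Phi_\rho(x)$ is the value at $t=1/p$ of the rational function $z(t)\in Q(t)$.
\end{lem}

\begin{proof}
The rule $[M',f]\mapsto\prod_j\det_Q(f\mid\Tor_j^R(V_Q,M'))^{(-1)^j}$ respects the relations of $K_1(R)$. It agrees with $\Phi_\rho$ on free modules, so it is $\Phi_\rho$. Now use the spectral sequence $\Tor_j^R(V_Q,H^i(M)_R)\Rightarrow H^{i-j}(V_Q\otimes_\La M)$. It shows that $1-F/p$ is bijective on the abutment, and that $\Phi_\rho(x)$ is the value at $1/p$ of
\[
\prod_i{\det}_Q\bigl(1-tF\mid H^i(V_Q\otimes_\La M)\bigr)^{(-1)^{i+1}}=z(t).\qedhere
\]
\end{proof}

The map $b\mapsto{}^tb^\#$ on matrices induces an involution $x\mapsto x^*$ of $K_1(R)$. The functor $R\Hom_\La(-,\La)$ commutes with localization, so it induces an involution $c\mapsto c^*$ of $K_0(\mathfrak M_H(G))$.

\begin{lem}\label{dual}
We have $\partial(x^*)=-(\partial x)^*$ and $\Phi_\rho(x^*)=\Phi_{\rho^\vee}(x)^\#$.
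\end{lem}

\begin{proof}
Clearing denominators, we may assume that $x$ is the class of a matrix $b$ with entries in $\La$. Then $\partial x$ is the class of the complex with differential $b$ in degrees $-1,0$. Its dual has differential ${}^tb^\#$ in degrees $0,1$, which proves the first formula. The two sides of the second formula are determinants of mutually transposed matrices.
\end{proof}

\section{Selmer groups and crystalline cohomology}

\subsection{Cohomology vanishing at $Z$}

Let $\iota:Z\to C$ be the inclusion, $Z$ being reduced. On $C_{et}$ we put
\[
B=\ker(\cA\to\iota_*\cA_Z),\qquad N=B[-1],\qquad L=\Lie(\cA)(-Z).
\]
The map $\cA\to\iota_*\cA_Z$ is surjective by Hensel's lemma.

Let $\epsilon$ be the projection from the big flat topos to the small \'etale one, and let $R\epsilon^Z_*$ be the fibre of $R\epsilon_*\to\iota_*R\epsilon_*(-)_{|Z}$. Since $\cA$ is smooth, $R\epsilon_*^Z\cA=B$. Since $A$ is semistable, $p^r$ is surjective on $\cA^0$ in the flat topology. The cokernel of $p^r$ on $\cA$ therefore comes from an \'etale sheaf supported on $Z$, and is killed by $R\epsilon^Z_*$. Thus, compatibly in $r$,
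\[
R\epsilon_*^Z\cA[p^r]\simeq[B\xrightarrow{p^r}B]=N\Lt\Z/p^r.
\]
It follows that $N_n=R\G^Z(C_n,T_p\cA)$. So the complexes which Section 2 attaches to $N$ and $L$ are those of the introduction.

\begin{lem}\label{sel}
Let $Y=C\otimes_kk_\infty$. Then $H^i(Y,\bar N)=0$ for $i\ne0,1,2$, the group $H^0(Y,\bar N)$ is cofinite, and $H^2(Y,\bar N)$ is divisible. If $\Sel_{p^\infty}(A/K_{ar})$ is cofinite, so is $H^1(Y,\bar N)$.
\end{lem}

\begin{proof}
There is no cohomology in negative degrees, and $H^0(Y,\bar N)=B(Y)\{p\}$ is contained in the cofinite group $A(K_{ar})\{p\}$.

The absolute Galois group of $k_\infty$ has order prime to $p$, so $Y$ has $p$-cohomological dimension at most $1$ \cite[X, 5.2]{SGA4}. The cohomology sheaves of $N\Lt\Z/p$ lie in degrees $0$ and $1$, so $H^i(Y,N\Lt\Z/p)=0$ for $i\ge3$. This complex is the fibre of $p$ on $\bar N$. Hence $p$ is surjective on $H^2(Y,\bar N)$. It is also injective on the $p$-primary groups $H^i(Y,\bar N)$ for $i\ge3$, which must then vanish.

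Finally, let $Z_Y$ be the preimage of $Z$ in $Y$. There are exact sequences
\begin{gather*}
\cA(Z_Y)\{p\}\to H^1(Y,\bar N)\to H^0(Y,\bar\cA),\\
0\to A(K_{ar})\otimes\Qp/\Zp\to H^0(Y,\bar\cA)\to H^1(Y,\cA)\{p\}\to0.
\end{gather*}
The group $\cA(Z_Y)\{p\}$ is cofinite because $Z_Y$ has finitely many points. By the N\'eron property, $H^1(Y,\cA)$ injects into $H^1(K_{ar},A)$, and its classes are split by an unramified extension at each place. Such extensions have degree prime to $p$, so $H^1(Y,\cA)\{p\}\subset\Sha(A/K_{ar})\{p\}$. The Selmer group is an extension of this last group by $A(K_{ar})\otimes\Qp/\Zp$, and the assertion follows.
\end{proof}

\subsection{The comparison theorem}

Give $C$ the log structure defined by $Z$. Let $D$ be the log Dieudonn\'e crystal of $A$ (\cite[\S4]{KT}, \cite[\S8]{TV1}). It is a locally free crystal of finite rank with a Frobenius, and its fibre at $v\in U$ is the covariant Dieudonn\'e module of $\cA_v$. Put $P=Ru_*D(-Z)$, where $u$ is the projection from the log crystalline topos over $\Zp$ to $C_{et}$. Absolute Frobenius induces an endomorphism $F$ of $P$.

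We use the standard description of log crystalline cohomology by de Rham complexes \cite[\S6]{Ka}. For $Y$ finite \'etale over $C$, the complex $R\G(Y,P)$ is perfect over $\Zp$ with cohomology in degrees $0,1,2$. Its reduction modulo $p^r$ is crystalline cohomology over $\Z/p^r$, and it commutes with finite extensions of the constant field.

\begin{thm}[{\cite[\S5, Prop.~5.13]{KT}, \cite[Thm.~1.2]{TV1}}]\label{comp}
For $Y$ finite \'etale over $C$ there are $p$-primary groups $I^i(Y)$, maps $\mathbf 1,\phi:I^i(Y)\to H^i(Y,\bar P)$ with $p\phi=F\circ\mathbf 1$, and long exact sequences
\begin{gather*}
\cdots\to H^i(Y,\bar N)\to I^i(Y)\xrightarrow{\mathbf 1-\phi}H^i(Y,\bar P)\to H^{i+1}(Y,\bar N)\to\cdots\\
\cdots\to I^i(Y)\xrightarrow{\ \mathbf 1\ }H^i(Y,\bar P)\to H^i(Y,\bar L)\to I^{i+1}(Y)\to\cdots
\end{gather*}
All of these are contravariantly functorial in the $C$-scheme $Y$.
\end{thm}

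Here $I^i(Y)$ is the cohomology of $\mathrm{Fil}^1D(-Z)$ with $\Qp/\Zp$-coefficients; compare \cite[\S2.1]{LLTT}. The paper \cite{TV1}, on which \cite{TV2} relies, repairs gaps in the proof of \cite{KT} and is written for odd $p$. For $p=2$ the reference is \cite{KT}, as it is in \cite{LLTT}. None of our arguments depends on the parity of $p$.

The complexes $P$ and $L$ are finite in the sense of Section 2. By the two sequences, so is $N$.

\subsection{The trace formula}

The group $G_n$ acts on the left on the functions and on the cohomology of $C_n$. We regard all curves as $\F_p$-schemes. For $x\in U(\F_{p^m})$, let $a_x$ be the trace of the Frobenius endomorphism of $\cA_x/\F_{p^m}$. For $y\in C_n(\bar\F_p)$ above $x$, let $\Fr_y\in G_n$ be the element with $(\Fr_yb)(y)=b(y)^{p^m}$ for all functions $b$ regular above $x$.

\begin{prop}\label{trace}
For $g\in G_n$ and $m\geq1$,
\[
\Tr\bigl(gF^m\mid R\G(C_n,P)\bigr)=\sum_{x\in U(\F_{p^m})}a_x\cdot\#\{y\text{ above }x:\Fr_y=g^{-1}\}.
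\]
\end{prop}

\begin{proof}
Put $Y=C_n$, and let $f$ be the endomorphism of $Y$ given by $f^*b=g(b)^{p^m}$. The points $y$ in the formula are the fixed geometric points of $f$ above $U$. We prove the formula modulo an arbitrary $p^r$. The preimage of $Z$ in $Y$ is again denoted $Z$.

\emph{Step 1: a finite complex.} Choose a nonempty finite set $T_0$ of closed points of $C$ containing $Z$ and the images of all $\F_{p^m}$-points. Choose $\tau\in K$ which is a uniformizer at each point of $T_0$. On some affine neighbourhood of $T_0$, it is an \'etale coordinate with no other zero. Let $T$ and $Y_2$ be the preimages in $Y$ of $T_0$ and of this neighbourhood. Put $Y_1=Y-T$ and $Y_{12}=Y_1\cap Y_2$. These affine open sets are stable under $f$, and $f$ has no fixed geometric point in $Y_1$.

Lift $Y$ to a proper smooth curve over $\Z/p^r$ and lift $\tau$, keeping the same names. The equation $\tau=0$ lifts $T$ and $Z$. Lift $f$ to an endomorphism $f_2$ of $Y_2$ with $f_2^*\tau=\tau^{p^m}$, and to any endomorphism $f_1$ of $Y_1$. Let $M=[M^0\to M^1]$ be the de Rham complex, so that $M^j=D(-Z)\otimes\Omega^j(\log Z)$. Then $R\G(Y,P)\Lt\Z/p^r$ is the total complex of
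\begin{equation}\label{cech}
M(Y_1)\oplus M(Y_2)\to M(Y_{12}).
\end{equation}
The lift $f_i$ gives an $f_i$-semilinear realization $F_i$ of $gF^m$ on $M(Y_i)$ and on $M(Y_{12})$. On the total complex, $gF^m$ is triangular. Its diagonal entries are $F_1,F_2,F_1$, and its remaining entry is, up to sign, the usual homotopy $h:M^1(Y_2)\to M^0(Y_{12})$ between $F_1$ and $F_2$.

Put $\delta=f_1^*\tau-\tau^{p^m}\in p\cO(Y_{12})$ and $\nabla=\nabla_{d/d\tau}$. For $s\in M^0(Y_{12})$, Taylor's formula reads
\[
F_1s=\sum_{j\ge0}\delta^{[j]}F_2(\nabla^js),\qquad h(s\,d\tau)=\sum_{j\ge0}\delta^{[j+1]}F_2(\nabla^js).
\]
These sums have bounded length, because $\nabla$ is nilpotent modulo $p^r$. So there is a constant $c$ such that, for all $\nu\ge0$,
\begin{equation}\label{contract}
F_1,\ F_2\text{ and }h\text{ map }\tau^\nu M(Y_2)\text{ into }\tau^{p^m\nu-c}M(Y_2).
\end{equation}

For large $\nu$, the bundle $M^j(-\nu T)$ has no sections on the special fibre. The sum $M^j(Y_1)+\tau^\nu M^j(Y_2)$ is then direct, and
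\[
W^j_\nu=M^j(Y_{12})\big/\bigl(M^j(Y_1)+\tau^\nu M^j(Y_2)\bigr)=H^1(Y,M^j(-\nu T))
\]
is free of finite rank over $\Z/p^r$. Take $\nu$ large and divisible by $p^r$, so that $d(\tau^\nu)=0$. Then
\[
M(Y_1)\oplus\tau^\nu M(Y_2)\xrightarrow{\ \sim\ }M(Y_1)+\tau^\nu M(Y_2)
\]
defines an acyclic subcomplex of (\ref{cech}), which is stable by (\ref{contract}). Passing to the quotient, we find that the trace to be computed is
\[
\sum_{j=0,1}(-1)^j\Bigl(\Tr\bigl(F_2\mid M^j(Y_2)/\tau^\nu\bigr)-\Tr\bigl(F_1\mid W^j_\nu\bigr)\Bigr).
\]

\emph{Step 2: the trace of $F_2$.} This operator is zero on $\tau^iM^j/\tau^{i+1}M^j$ for $i\geq1$, so only $M^j/\tau$ contributes. Along $Z$ we have $M^j=\tau D\otimes\Omega^j(\log Z)$, so $F_2$ is zero on $M^j/\tau$ there. Along $T-Z$ it is zero on $M^1/\tau$, because $\tau$ divides $d(\tau^{p^m})$. What remains is the restriction of $D$ to $T-Z$. After extension of scalars to $W_r(\bar\F_p)$, this is the sum of the fibres of $D$ at the geometric points of $T-Z$. The operator permutes these fibres according to $f$, so only fixed points contribute. At a fixed point above $x$, it acts as $F^m$ on the Dieudonn\'e module of $\cA_x$, with trace $a_x$. This gives the right hand side of the formula.

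\emph{Step 3: the trace of $F_1$ is zero.} Since $f$ has no fixed point in $Y_1$, the functions $f_1^*b-b$ generate the unit ideal of $\cO(Y_1)$. Write $1=\sum b_i'(f_1^*b_i-b_i)$ and put $\psi_i=b_i'F_1$. Semilinearity gives
\[
F_1=\sum_i(\psi_ib_i-b_i\psi_i).
\]
Let $l$ bound the orders of the poles of the $b_i$ along $T$. For large $\nu$, (\ref{contract}) shows that we have maps $\psi_i:W^j_\nu\to W^j_{\nu+l}$ and $b_i:W^j_{\nu+l}\to W^j_\nu$, and that $\psi_ib_i$ kills the kernel of $W^j_{\nu+l}\to W^j_\nu$. Therefore
\[
\Tr(b_i\psi_i\mid W^j_\nu)=\Tr(\psi_ib_i\mid W^j_{\nu+l})=\Tr(\psi_ib_i\mid W^j_\nu),
\]
and $\Tr(F_1\mid W^j_\nu)=0$.
\end{proof}

\begin{cor}\label{euler}
Suppose that $\rho$ factors through $G_n$, and let $V_\rho=O[1/p]^d$ be its representation space. Then
\[
E_\rho(t^e)=\prod_i\det\bigl(1-tF\mid(V_\rho\otimes_\Zp H^i(C_n,P))^{G_n}\bigr)^{(-1)^{i+1}}.
\]
In particular $E_\rho$ is a rational function.
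\end{cor}

\begin{proof}
Compare the coefficients of $t^m/m$ in the logarithms. On the left we get $\sum_{x\in U(\F_{p^m})}a_x\Tr\rho(\Fr_y^{-1})$, with any choice of $y$ above each $x$. On the right we get $|G_n|^{-1}\sum_g\Tr\rho(g)\Tr(gF^m\mid R\G(C_n,P))$. There are $|G_n|$ points $y$ above each $x$, so the two agree by Prop.~\ref{trace}.
\end{proof}

\section{The main conjecture}

Let $\mathbf N^i$, $\mathbf P^i$, $\mathbf L^i$ be the cohomology modules of $N^*_\Ki$, $P^*_\Ki$, $L^*_\Ki$, and let $\mathbf I^i$ be the Pontryagin dual of $\varinjlim I^{-i}(C_n)$. Direct limits and Pontryagin duality are exact. So Thm.~\ref{comp} gives exact sequences of $\La$-modules
\begin{gather}
\cdots\to\mathbf P^i\xrightarrow{\beta_i}\mathbf I^i\to\mathbf N^i\to\mathbf P^{i+1}\to\cdots\label{seqN}\\
\cdots\to\mathbf P^i\xrightarrow{\alpha_i}\mathbf I^i\to\mathbf L^{i+1}\to\mathbf P^{i+1}\to\cdots\label{seqL}
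\end{gather}
with
\begin{equation}\label{rel}
\beta_i\circ p=\alpha_i\circ(p-F).
\end{equation}
By Prop.~\ref{perf} and (\ref{seqL}), all these modules are finitely generated and almost all are zero. The $\mathbf L^i$ are killed by $p$, so the $\alpha_i$ become bijective over $R$. Hence
\begin{equation}\label{crit}
\text{all }\mathbf N^i\text{ are }S^*\text{-torsion}\iff 1-F/p\text{ is bijective on all }\mathbf P^i_R.
\end{equation}

\subsection{The constant $\Zp$-extension}

\begin{prop}\label{ar}
If $\Ki=K_{ar}$, the $\mathbf N^i$ are torsion $\La(\G)$-modules.
\end{prop}

\begin{proof}
Here $R$ is the fraction field of $\La(\G)$. For a finite extension $k'/k$ in $k_\infty$ we have
\[
H^{-i}(C\otimes_kk',\bar P)=H^{-i}(C,\bar P)\otimes_{W(k)}W(k'),
\]
and $F^e\gamma^{-1}$ acts as $F^e\otimes1$. Since $H^{-i}(C,\bar P)$ is cofinite, this operator is killed by a monic polynomial $\theta$ over $\Zp$ which does not depend on $k'$. Dually, $\theta(F^e\gamma)=0$ on $\mathbf P^i$. If $p$ were an eigenvalue of $F$ on the finite dimensional space $\mathbf P^i_R$, we would get $\theta(q\gamma)=0$. But $\gamma$ is transcendental over $\Qp$. Now apply (\ref{crit}).
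\end{proof}

\subsection{A general $p$-adic Lie extension}

\begin{proof}[Proof of Thm.~\ref{main} $(i)$]
Being $S^*$-torsion is unchanged by restriction to an open subgroup of $G$, and an isogeny does not change $\mathbf N^i[1/p]$. So we may assume $K'=K$ and $A'=A$. Then $H$ is pro-$p$.

Let $Y=C\otimes_kk_\infty$. By Lem.~\ref{sel}, $H^i(Y,\bar N)$ is cofinite for $i\neq2$, and the dual of $H^2(Y,\bar N)$ has no $p$-torsion. By Prop.~\ref{ar} this dual is a finitely generated torsion $\La(\G)$-module, so it is finitely generated over $\Zp$ as well. Lem.~\ref{nak} with $G'=H$ now shows that the $\mathbf N^i$ are finitely generated over $\La(H)$, hence $S^*$-torsion. So are the $\mathbf L^i$. The assertions for $N_\Ki$ and $L_\Ki$ follow by duality (Prop.~\ref{perf}).
\end{proof}

From now on we assume only the conclusion of $(i)$. By (\ref{crit}), the following makes sense.

\begin{defn}
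In $K_1(R)$, put
\[
\cL^*=\prod_i[\mathbf P^i_R,1-F/p]^{(-1)^{i+1}},\qquad\cL=(\cL^*)^*.
\]
\end{defn}

These are the elements of \cite[\S5.2]{TV2}, because over a regular ring the determinant of an automorphism of a perfect complex can be computed on cohomology.

\begin{proof}[Proof of Thm.~\ref{main} $(ii)$]
By (\ref{rel}),
\[
\partial[\mathbf P^i_R,1-F/p]=\ind(p-F)-\ind(p)=\ind(\beta_i)-\ind(\alpha_i).
\]
The sequence (\ref{seqN}) gives $[\mathbf N^i]=[\coker\beta_i]+[\ker\beta_{i+1}]$, so $\sum(-1)^i\ind(\beta_i)=[N^*_\Ki]$. In the same way (\ref{seqL}) gives $\sum(-1)^i\ind(\alpha_i)=-[L^*_\Ki]$. Thus $\partial\cL^*=-[N^*_\Ki]-[L^*_\Ki]$. The formula for $\partial\cL$ follows from Lem.~\ref{dual} and Prop.~\ref{perf}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main} $(iii)$]
Represent $P^*_\Ki$ by a bounded complex $M$ of finitely generated projective modules, and $F$ by an endomorphism of $M$. Let $z(t)$ be as in Lem.~\ref{eval}. Each of its factors has constant term $1$, so $z(t)$ is a power series with coefficients in $O[[\G]]$.

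Let $\chi$ be a character of $\G$ of finite order, and choose $n$ such that $\rho\chi$ factors through $G_n$. Specialize $V_\G\otimes_\La M$ at $\chi$ and invert $p$. By the first formula of Prop.~\ref{perf}, the result is the linear dual of $(V_{\rho\chi}\otimes R\G(C_n,P))^{G_n}$, compatibly with $F$. Applying $\chi$ to the coefficients of $z(t)$ therefore gives, by Cor.~\ref{euler},
\[
\chi(z(t))=E_{\rho\chi}(t^e)=E_\rho(\chi(\gamma)^{-1}t^e).
\]
By Weierstrass preparation, an element of $O[[\G]]$ is determined by its values at these $\chi$. Hence $z(t)=E_\rho(\gamma^{-1}t^e)$ as power series, and so also as rational functions. Lem.~\ref{eval} and Lem.~\ref{dual} now give
\[
\Phi_\rho(\cL^*)=E_\rho(\gamma^{-1}/q),\qquad\Phi_\rho(\cL)=E_{\rho^\vee}(\gamma/q).
\]
It remains to evaluate at $\gamma=1$.
\end{proof}

\subsection{The role of the field $K'$}

This paragraph is not used in the proof of Thm.~\ref{main}. It explains the form of the hypothesis $(\mu=0)$. It combines the criterion for $\mu=0$ in the constant supersingular case \cite[Thm.~1.8]{OT} with the generic vanishing behind Raynaud's theta divisor \cite{Ra}.

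\begin{prop}\label{example}
There are $A/K$ and $\Ki/K$ as in the introduction, with $p=3$ and $Z=\emptyset$, such that $\Sel_{p^\infty}(A/K_{ar})=0$ but $H^2(N_\Ki)$ is not $S^*$-torsion.
\end{prop}

\begin{proof}
Let $C$ be the genus $2$ curve $y^2=x^5-x=(x^3-x)(x^2+1)$. Its Cartier--Manin matrix is $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so it is ordinary. The extension $K'=K(\sqrt{x^2+1})$ defines an \'etale double covering $C'/C$. The curve $C'$ maps onto the supersingular elliptic curve $E:w^2=x^3-x$, so it is not ordinary. Let $A=E_K$.

Let $\mathrm{Jac}$ be the Jacobian of $C$, and choose $k$ so that $\mathrm{Jac}[3](\bar k)$ is rational. The maximal unramified abelian pro-$3$ extension of $K_{ar}$ then has group $\Z_3^2$. Let $\Ki$ be its compositum with $K'$, so that $G=(\Z_3^2\rtimes\Z_3)\times\Z/2$. Take $H_n=3^n\Z_3^2\rtimes3^n\Z_3$.

On a curve $Y$, let $\cB$ be the vector bundle $\mathrm{Frob}_*\cO/\cO$. It commutes with \'etale pullback, has Euler characteristic $0$, and is acyclic exactly when $Y$ is ordinary. In flat cohomology, $R\G(Y,\alpha_3)=R\G(Y,\cB)[-1]$. Now $E[3]$ is an extension of $\alpha_3$ by $\alpha_3$. Since $C$ is ordinary, we get $\Sel_{3^\infty}(A/K_{ar})=H^1(C\otimes k_\infty,E[3^\infty])=0$.

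We claim that $\varprojlim H^0(C_n,\cB)=0$. Work first over $\bar k$. The maximal abelian \'etale covering of $C$ of exponent $3^n$ has group Cartier dual to the kernel $\mathrm{Jac}_n$ of the $n$-th Frobenius of $\mathrm{Jac}$. Its structure sheaf, as a module over the group algebra, is the restriction of the Poincar\'e bundle $\mathcal P$ to $C\times\mathrm{Jac}_n$, and traces correspond to restrictions. Let $\eta$ be the line bundle of order $2$ defining $C'$. By the theorem on formal functions, the limit of the groups $H^0(\cB)$ along the geometric tower is the completion at $0$ of
\[
pr_{2*}\bigl(\cB\otimes(\cO\oplus\eta)\otimes\mathcal P\bigr).
\]
This sheaf on $\mathrm{Jac}$ is torsion free. It has rank $0$, because $H^0(C,\cB\otimes\lambda)$ vanishes for $\lambda=\cO$, hence for general $\lambda\in\mathrm{Jac}$. So it is zero. An inverse system of finite dimensional vector spaces with zero limit is essentially zero. The trace from $C_m$ to $C_n$ is the geometric trace followed by a trace of constant fields, and the claim follows.

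Put $X=H^2(N_\Ki)=\varprojlim H^2(C_n,T_3E)$. The claim gives $\varprojlim H^1(C_n,E[3])=0$, so $X$ has no $3$-torsion. If $X$ were $S^*$-torsion, it would thus be finitely generated over $\La(H')$, where $H'=\Gal(\Ki/K'k_\infty)$. On the other hand, $H^3(C_n,-)$ vanishes on $\alpha_3$, hence on $E[3]$ and on $T_3E$. So there are surjections
\[
X\twoheadrightarrow\varprojlim H^2(C_n,E[3])\twoheadrightarrow\varprojlim H^1(C_n,\cB)\twoheadrightarrow H^1(C'\otimes_kk',\cB)
\]
for every finite $k'/k$ in $k_\infty$. The last one holds because traces of \'etale coverings are surjective on coherent $H^1$. The target has trivial action of $H'$, and its dimension over $\F_3$ is at least $[k':k]$ because $C'$ is not ordinary. This is unbounded, a contradiction.
\end{proof}

\end{document}
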